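\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Homologically trivial symmetries]{Homologically trivial symmetries of four-manifolds with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed, connected, orientable topological four-manifold with $b_2(M)\ge 3$. Every compact Lie group which acts effectively and homologically trivially on $M$ is abelian. It embeds in $(S^1)^4$, and it embeds in $S^1\times S^1$ if $\chi(M)\ne 0$. Both bounds are sharp. Nothing is assumed about $\pi_1(M)$, and the action need not be locally linear.

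This removes the hypothesis $H_1(M;\bz)=0$ from theorems of McCooey and Ye. We also prove a conjecture of Hambleton and Pamuk on the $p$-rank of such groups. The proofs combine duality in Tate cohomology with lifts of the action to line bundles.
\end{abstract}

\maketitle

\section{Introduction}

A finite group of symmetries of a closed four-manifold $M$ is built from two pieces: its image in the automorphism group of $H_*(M;\bz)$, and the subgroup which acts trivially on homology. The first is constrained by algebra, and one would like to know what the second can be. Suppose that $H_1(M;\bz)=0$ and $b_2(M)\ge3$. Confirming a conjecture of Edmonds, McCooey~\cite{MM} showed that for locally linear actions this subgroup is abelian of rank at most two, and Ye~\cite{Ye} extended the result to continuous actions. Here we drop the hypothesis on $H_1$ altogether.

\begin{thm*}[\ref{main}]
Let $M$ be a closed, connected, orientable topological four-manifold. Let $G$ be a compact Lie group, possibly finite, which acts on $M$ continuously, effectively, and trivially on $H_*(M;\bz)$.
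\begin{enumerate}
\item If $b_2(M)\ge 3$, then $G$ embeds in $(S^1)^4$. In particular, $G$ is abelian.
\item If $b_2(M)\ge3$ and $\chi(M)\ne0$, or if $b_2(M)\ge2$ and $\fix(G)\ne\emptyset$, then $G$ embeds in $S^1\times S^1$.
\item If $b_2(M)\ge3$ and $H_1(M;\bz)$ is finite of odd order, then $\fix(G)\ne\emptyset$.
\end{enumerate}
\end{thm*}

When $H_1(M;\bz)=0$ we have $\chi(M)=b_2(M)+2$, so this contains the main theorem of~\cite{MM} and its extension in~\cite{Ye}. The ranks and the bounds on $b_2$ in (1) and (2) are optimal, and integral homology cannot be replaced by rational homology. Some restriction on $H_1$ is needed in (3): we construct actions without fixed points for which $\chi(M)\ne0$, $H_1$ is torsion-free, and $b_2$ is arbitrarily large. We do not know whether finiteness of $H_1$ is enough for (3).

Our second result has no condition on $b_2$. For locally linear actions it was conjectured by Hambleton and Pamuk~\cite{HP}, who treated the pseudofree case.

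\begin{thm*}[\ref{oddrank}]
Let $M$ be as above, with $\chi(M)\ne0$. If $p$ is an odd prime and $(\bz_p)^r$ acts effectively and homologically trivially on $M$, then $r\le2$.
\end{thm*}

The proofs in \cite{MM} and \cite{Ye} depend on the collapse of the Borel spectral sequence, and on the fact that fixed surfaces are spheres. Both fail once $H_1(M)\ne0$, and we use duality instead. For a subgroup $C$ of prime order, the Tate cohomology of the action is an inner product space whose dimension can be read off from $\fix(C)$. When $C$ lies in the commutator subgroup, $b_2(M)$ is this dimension minus twice the dimension of a certain isotropic subspace. The main point is that torsion classes in $H^4_G(M)$ then fall into the isotropic subspace (Lemma~\ref{key}). For a $p$-group this makes the subspace so large that $b_2(M)\le2$. The bounds on rank come from a different source: small multiples of cohomology classes descend to the orbit space, where products of top degree are divisible by the order of the group.

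The subject goes back to Hambleton and Lee~\cite{HL}, for smooth actions on connected sums of copies of $\bc P^2$, and to Edmonds~\cite{Actions}, for pseudofree actions. Less has been known for general fundamental groups. The preprint~\cite{MM2} states that a finite group of $2$-rank at most one must be cyclic when $H_1$ is free and nonzero, $\chi\ne0$ and $b_2\ne0,2$. Its proof uses a collapse statement to which~\cite{HP} gives a counterexample, and Example~\ref{handles} shows that rank two does occur. For smooth actions, Mundet i Riera~\cite{Mundet} found an abelian subgroup of bounded index when $\chi(M)\ne0$. Mundet i Riera and S\'aez-Calvo~\cite{MS} did so under several other hypotheses, and found a nilpotent subgroup of class at most two and bounded index in general. (By the recently announced proof of the Hilbert--Smith conjecture~\cite{HS}, the word ``Lie'' could be omitted from our main theorem. We do not use this.)

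Several ideas are borrowed. The reduction to minimal nonabelian groups is McCooey's. The algebraic step at the end of Lemma~\ref{cubic} adapts an argument of Edmonds~\cite{Actions}. Translation characters, central extensions acting on line bundles, and pairs of line bundles with intersection number one all appear in~\cite{MS}.

\subsection{Structure of the paper}
Section~\ref{examples} lists the facts we need from Smith theory and gives examples. Sections~\ref{duality} and~\ref{bundles} develop the two tools. Section~\ref{minimal} proves the lemma on commutators and disposes of $p$-groups. The remaining minimal nonabelian groups are treated in Sections~\ref{rankone} and~\ref{ranktwo}, and ranks are bounded in Section~\ref{elementary}. The last section assembles the main theorem and draws two corollaries.

\section{Standard facts and some examples}\label{examples}

From now on $M$ is a closed, connected, oriented topological four-manifold. Outside the examples, actions on $M$ are continuous, effective, and trivial on $H_*(M;\bz)$. They therefore preserve orientation and are trivial on $H^*(M;\bz)$ and $H^1(M;\bz_p)$. Groups are finite, except in the examples and in Section~\ref{proofs}. We use \v Cech cohomology, with integer coefficients unless others are shown. We write $\bz_p=\bz/p\bz$, and $u\cdot v$ for the intersection number of $u,v\in H^2(M)$.

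The following results are classical and do not require local linearity. See \cite[Chapters V and XIII]{Borel}, \cite[Chapter III]{Bredon} and \cite[Chapter 3]{AP}, together with \cite[V.16.32]{Sheaf} for the fact that homology manifolds of dimension at most two are manifolds.

\begin{thm}\label{smith}
Let $V\neq 1$ be an elementary abelian $p$-group acting on $M$.
\begin{enumerate}
\item If $|V|=p$, then $\fix(V)$ is a finite disjoint union of points and closed surfaces, orientable if $p$ is odd, and $\chi(\fix(V))=\chi(M)$.
\item In general each component of $\fix(V)$ is a closed manifold, of even dimension if $p$ is odd. If $n(H)$ denotes the dimension of $\fix(H)$ at a given point of $\fix(V)$, then
\[4-n(V)=\sum_{[V:H]=p}\bigl(n(H)-n(V)\bigr).\]
\item (Localization.) Let $X\subset M$ be open and invariant, and use coefficients $\bz$ or $\bz_p$. Then $H_V^*(X)\to H_V^*(X\cap\fix(V))$ becomes an isomorphism when the nonzero elements of $H^2(V;\bz)$ are inverted.
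\end{enumerate}
\end{thm}

Since $n(H)\in\{0,2\}$ when $|H|=p$, part (2) gives:

\begin{cor}\label{local}
Let $V\cong\bz_p\times\bz_p$ and $x\in\fix(V)$. Either $x$ is isolated in $\fix(V)$ and exactly two subgroups of order $p$ fix a surface through $x$, or $p=2$, $x$ lies on a circle of fixed points, and all three do. For odd $p$, an action of $(\bz_p)^3$ has no fixed point.
\end{cor}

\begin{eg}
The torus $(S^1)^4$ acts on itself, and here $b_2=6$ and $\chi=0$. The group $SO(3)$ acts on the product of $S^2$ with any closed oriented surface, and here $b_2=2$. The group $U(2)$ acts on $\bc P^2$ with a fixed point. All of these actions are homologically trivial, since the groups are connected.

Let $N$ be the Heisenberg nilmanifold, and $\tilde N$ its regular cover whose group is the Heisenberg group mod $p$. Both have $b_1=2$. So this nonabelian group acts trivially on the rational homology of $S^1\times\tilde N$, which has $b_2=4$.
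\end{eg}

\begin{eg}\label{handles}
Let $T=S^1\times S^1$ act on $S^1\times D^3$, the first factor rotating $S^1$ and the second rotating $D^3$ about an axis. Remove a neighborhood $T\times D^2$ of a free orbit. Glue in the product of $T$ with a once-punctured surface of genus $h$. The result is $S^1\times Y$, where $\partial Y=S^2$ and $H_1(Y)=\bz^{2h}$. If this operation is performed inside a closed four-manifold, it adds a summand $\bz^{2h}$ to $H_1$ and leaves $\chi$ unchanged, so it increases $b_2$ by $4h$.

Starting from the linear action on $S^4$, we obtain effective $T$-actions with $\chi=2$, $H_1=\bz^{2h}$ and $b_2=4h$. These are among the actions studied by Orlik and Raymond~\cite{OR}.
\end{eg}

\begin{eg}\label{nofixed}
Let $V=\lan a,b\ran\cong\bz_2\times\bz_2$ be the diagonal subgroup of $SO(3)$. Let $\tilde S\to S$ be a connected double cover of an oriented surface of genus $g\ge2$, with deck transformation $\delta$. Put $M_0=(\tilde S\times S^2)/(\delta,b)$. Then $V$ acts on each fiber of the $S^2$-bundle $M_0\to S$ without fixed points. Each involution fixes two points per fiber, so its fixed set has Euler characteristic $\chi(M_0)=4-4g$.

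Choose a simple loop in $S$ which does not lift to $\tilde S$. The points over it that are fixed by $a$ form a single circle. This circle has a neighborhood $S^1\times D^3$ on which $b$ rotates $S^1$ and $a$ rotates $D^3$, each by a half turn. Apply Example~\ref{handles} there. We get a $V$-manifold $M$ with the same singular set, and with
\[H_1(M)=\bz^{2g+2h},\qquad \chi(M)=4-4g,\qquad b_2(M)=2+4h.\]
The action on $H_1(M)$ is trivial. By the Lefschetz formula each involution has trace $b_2(M)$ on the torsion-free group $H_2(M)$. So the action is homologically trivial, and it has no fixed point.
\end{eg}

\section{Equivariant cohomology and duality}\label{duality}

Let $G$ act on $M$, and write $M_G=M\times_GEG$ and $H_G^*(M)=H^*(M_G)$. For a map $B\to BG$, let $M_B\to B$ be the induced $M$-bundle. The top row of its spectral sequence defines integration over the fiber,
\[\textstyle\int\colon H^n(M_B)\to H^{n-4}(B),\]
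which is $H^*(B)$-linear and natural in $B$. Since $H^4_G(M;\bq)=\bq$, a class $\eta\in H^4_G(M)$ has finite order exactly when $\int\eta=0$. Since $H^1(G;H^1(M))=0$, the sequence
\begin{equation}\label{low}
H^2(G)\to H^2_G(M)\to H^2(M)
\end{equation}
is exact.

Now let $C=\lan z\ran$ have prime order $p$, and let $t$ generate $H^2(C)$. The ring $t^{-1}H^*_C(M)$ is the Tate hypercohomology $\hat H^*(C;D)$ of the cochain complex $D$ of $M$. Let $\cE$ be its part of degree zero. We regard a class in $H^{2k}_C(M)$ as an element of $\cE$ by multiplying it by $t^{-k}$. Integration gives a symmetric bilinear form $\lan y,y'\ran=\int yy'$ on $\cE$, with values in $\hat H^{-4}(C)\cong\bz_p$.

By localization and the K\"unneth formula, $\cE$ is the orthogonal sum of rings $\cE_F$, one for each component $F$ of $\fix(C)$. Restriction to a point of $F$ gives a surjection $\mu_F\colon\cE_F\to\bz_p$. Its kernel $\cN_F\cong H^2(F;\bz_p)$ has square zero. Thus $\dim\cE_F$ is $1$ for a point and $2$ for a surface. The normalizer of $C$ acts on $\cE$, permuting the summands as it permutes the components, and the centralizer preserves the form.

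Let $U\subset\cE$ be the image of $H^2_C(M)$. It contains $1$, which is the image of $t$. For $u,v\in H^2_C(M)$ we have $\lan u,v\ran=u\cdot v \bmod p$.

\begin{lem}\label{dual}
\begin{enumerate}
\item The form on $\cE$ is nondegenerate, and $U^\perp\subset U$.
\item If $H^2_C(M)\to H^2(M)$ is onto, then
\[b_2(M)=\dim U/U^\perp=\dim\cE-2\dim U^\perp.\]
\item Suppose $\Phi=\fix(C)$ is nonempty. Then $H^1(\Phi;\bz_p)$ carries a nondegenerate pairing, invariant under the centralizer of $C$, for which the image of $H^1(M;\bz_p)$ contains its own orthogonal complement.
\end{enumerate}
\end{lem}

\begin{proof}
Work in the derived category of complexes of $\bz C$-modules with bounded, finitely generated cohomology. Write $X^\vee=\mathrm{R}\Hom_{\bz}(X,\bz)$. Tate duality says that
\[\hat H^n(C;X)\times\hat H^{-n}(C;X^\vee)\to\hat H^0(C)=\bz_p\]
is a perfect pairing. For lattices this is \cite[VI.7]{Brown}, and the general case follows by the five lemma. Poincar\'e duality gives $D\cong D^\vee[-4]$, so the form on $\hat H^*(C;D)$ is nondegenerate.

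Let $D'\to D\to D''$ be the truncation triangle in which $D'$ has the cohomology of degrees $\le2$ and $D''$ that of degrees $\ge3$. Its dual is a triangle
\[(D'')^\vee[-4]\to D\to (D')^\vee[-4].\]
By Tate duality for $D'$, the orthogonal complement of the image of $\hat H^*(C;D')$ is the image of $\hat H^*(C;(D'')^\vee[-4])$. The complex $(D'')^\vee[-4]$ has cohomology only in degrees $0,1,2$, so its map to $D$ factors through $D'$. Hence \emph{the image of $\hat H^*(C;D')$ contains its own orthogonal complement}.

The map $H^n(C;D')\to\hat H^n(C;D')$ is onto for $n\ge2$, and $H^2(C;D')=H^2_C(M)$. So the even part of this image is $U$, which proves (1). The radical of the form on $U$ is therefore $U^\perp$. Under the hypothesis of (2) the form on $U$ has rank $b_2(M)$, because the intersection form is unimodular. This proves (2).

The odd part of the image comes from the kernel $J$ of $H^3_C(M)\to H^3(M)$. Let $\beta$ be the integral Bockstein, and choose $s\in H^1(C;\bz_p)$ with $\beta s=t$. We claim that $J$ consists of the classes $\beta(sy)$ with $y\in H^1_C(M;\bz_p)$. These classes lie in $J$, since $s$ vanishes on $M$. Conversely, $J$ is filtered by subquotients of $H^1(C;H^2(M))$, which is the $p$-torsion of $H^2(M)$, and of $H^2(C;H^1(M))$. The component of $\beta(sy)$ in the first group is $\pm\beta(y|_M)$, as one sees by pulling back to a generating loop in $BC$. If $y$ is integral, then $\beta(sy)=ty$. Because $C$ has a fixed point, all classes of degree one on $M$, integral or mod $p$, extend to $M_C$. The claim follows.

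The same argument, with a count of dimensions, shows that $y\mapsto\beta(sy)$ identifies $H^1(\Phi;\bz_p)$ with $H^3_C(\Phi)\cong\hat H^3(C;D)$. Since $\beta(s^2)=0$, the image of $J$ corresponds to the image of $H^1(M;\bz_p)$. This proves (3).
\end{proof}

We also need classes supported on a single component. No normal bundles are required to construct them.

\begin{lem}\label{thom}
Let $C$ be normal in $G$, and let $F$ be a $G$-invariant component of $\fix(C)$.
\begin{enumerate}
\item For each $x\in\fix(G)$ there is a class $[x]\in H^4_G(M)$ which vanishes on $M\setminus\{x\}$ and has $\int[x]=1$.
\item If $F$ is a surface, there is a class $\eta_F\in H^4_G(M)$ which vanishes on $M\setminus F$ and has $\mu_F(\eta_F)\ne0$.
\item If $F$ is an oriented surface whose orientation is preserved by $G$, then its Poincar\'e dual lifts to a class $[F]\in H^2_G(M)$ which vanishes on $M\setminus F$ and has $\mu_F([F])\ne0$.
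\end{enumerate}
\end{lem}

\begin{proof}
For (1), use a generator of $H^4_G(M,M\setminus\{x\})\cong\bz$.

For (2) and (3), replace $EG$ by a highly connected closed oriented manifold with a free, orientation-preserving $G$-action. Then $F_G\subset M_G$ are closed manifolds. Since $F_G$ is a neighborhood retract, its orientation system $w$ extends to an open neighborhood $W$. Under Poincar\'e--Alexander duality, the twisted fundamental class of $F_G$ corresponds to a class $\theta\in H^2(W,W\setminus F_G;\bz^w)$. Put $\eta_F=\theta^2$, which has untwisted coefficients. In case (3), put $[F]=\theta$. These classes extend to $M_G$ by excision.

Now restrict to $C$ and reduce mod $p$, so that $w$ becomes trivial. Multiplication by $\theta|_F$ is the composite
\[H^*_C(F;\bz_p)\cong H^{*+2}_C(M,M\setminus F;\bz_p)\to H^{*+2}_C(F;\bz_p),\]
in which the first map is the duality isomorphism. The second map becomes an isomorphism when $t$ is inverted. So $\theta|_F$ is not nilpotent, and its restriction to a point is a nonzero multiple of $t$.
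\end{proof}

\section{Lifting an action to line bundles}\label{bundles}

Let $G$ act on $M$ and let $\alpha\in H^1(M)$. The maps $M\to S^1$ representing $\alpha$, taken up to constant factors, form a real affine space on which $G$ acts. Averaging gives a representative $f$ with $f\circ g=\tau_\alpha(g)f$ for a character $\tau_\alpha\colon G\to S^1$. This character is independent of $f$ and additive in $\alpha$. It is trivial on commutators and on elements with a fixed point. We say that $G$ acts \emph{without translations} if every $\tau_\alpha$ is trivial. This holds when $\chi(M)\ne0$, by the Lefschetz theorem.

Let $K$ be an abelian group acting without translations. Let $\cM$ be the group of all maps $M\to S^1$, and $A\subset\cM$ the subgroup of invariant ones. Then $A$ meets every homotopy class, and a null-homotopic element of $A$ has an invariant logarithm. So $\cM/A\cong C(M,\br)/C(M,\br)^K$ is a real vector space.

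Given $u\in H^2(M)$, choose a Hermitian line bundle $\cL$ with $c_1(\cL)=u$. The unitary automorphisms of $\cL$ which cover elements of $K$ form an extension of $K$ by $\cM$. Since $H^1(K;\cM/A)=H^2(K;\cM/A)=0$, this group has a subgroup $K_u$, unique up to conjugation by $\cM$, which is a central extension
\[1\to A\to K_u\to K\to1.\]
Write $\tilde a\in K_u$ for a lift of $a\in K$. The commutator $[\tilde a,\tilde b]\in A$ is bimultiplicative in $a$ and $b$. So it has finite order, and is a constant
\[\kappa_u(a,b)\in S^1.\]
Taking tensor products shows that $\kappa_{u+v}=\kappa_u\kappa_v$. If $a$ and $b$ have a common fixed point, then their lifts act on the fiber there by scalars, and $\kappa_u(a,b)=1$.

We say that a cohomology class \emph{descends} if it is pulled back from $M/K$.

\begin{lem}\label{descent}
Let $K$ be an elementary abelian $p$-group acting without translations.
\begin{enumerate}
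\item Every class in $H^1(M)$ descends.
\item Let $u\in H^2(M)$. If $p$ is odd or $\kappa_u=1$, then $pu$ descends. If $p=2$, then $4u$ always descends.
\item A class in $H^4(M)=\bz$ which descends is divisible by $|K|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds by definition. For (2), let $n=p$ or $n=4$, as in the statement. Then
\[(\tilde a\tilde b)^n=\tilde a^n\tilde b^n\kappa_u(b,a)^{n(n-1)/2}=\tilde a^n\tilde b^n,\]
so $\tilde a\mapsto\tilde a^n$ is a homomorphism $K_u\to A$. Let $\tilde a$ act on $\cL^{\otimes n}$ by $\tilde a^{\otimes n}$ divided by the function $\tilde a^n$. This is an action of $K_u$ in which $A$ acts trivially, so it is an action of $K$. If $a$ fixes $x$ and $\tilde a$ acts on $\cL_x$ by $\zeta$, then the function $\tilde a^n$ takes the value $\zeta^n$ at $x$. Thus isotropy groups act trivially on the fibers of $\cL^{\otimes n}$, and this bundle is pulled back from $M/K$.

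For (3), the singular set $\Sigma$ and its image $\Sigma/K$ have dimension at most two. So $H^4(M/K)$ is generated by compactly supported classes on the oriented manifold $(M\setminus\Sigma)/K$, over which the projection is a covering of degree $|K|$.
\end{proof}

Applying this to classes with $u\cdot v=1$ gives:

\begin{cor}\label{exponent}
Let $b_2(M)\ge1$, and let $K=(\bz_p)^r$ act without translations. Then $r\le4$. If $p$ is odd, or if $\kappa_u=1$ for all $u$, then $r\le2$.
\end{cor}

\begin{lem}\label{cubic}
Let $K$ be an abelian group acting without translations. Let $N\subset H^2(M)$ be a subgroup on which the intersection form, modulo its radical, is unimodular of rank at least three. Assume one of the following:
\begin{enumerate}
\item[(a)] $N$ is orthogonal to all products of two classes in $H^1(M)$;
\item[(b)] for each $u\in N$, every element of $K$ has a lift of finite order in $K_u$.
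\end{enumerate}
Then $\kappa_u=1$ for all $u\in N$.
\end{lem}

\begin{proof}
Fix $a,b\in K$, and let $n$ be the exponent of $K$. Let $E$ be the quotient of $M\times\br^2$ by the commuting maps
\[(m,s,s')\mapsto(am,s+1,s'),\qquad (m,s,s')\mapsto(bm,s,s'+1).\]
It is a closed oriented six-manifold fibered over a torus. The covering $M\times(\br/n\bz)^2\to E$ is an isomorphism on rational cohomology. Hence, as rings, $H^*(E;\bq)=H^*(M;\bq)\otimes\Lambda(x,y)$, where $x,y$ are the standard generators for the base.

For $u\in N$, choose lifts $\tilde a,\tilde b\in K_u$, of finite order in case (b). Choose $k_u\in\bq$ with $\tilde a\tilde b=e^{2\pi ik_u}\tilde b\tilde a$. Lift the two maps above to $\cL\times\br^2$ by $\tilde a$ and $e^{2\pi ik_us}\tilde b$. These lifts commute, so they define a line bundle on $E$. With a suitable ordering of $x$ and $y$, its rational Chern class is
\[\tilde u=u+\phi_ux+\psi_uy+k_uxy,\qquad\phi_u,\psi_u\in H^1(M;\bq).\]
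Indeed, on a torus $\{m\}\times(\br/n\bz)^2$ in the covering the bundle has degree $n^2k_u$. Restricting instead to the products of $M$ with the two circles shows that $n\phi_u$ and $n\psi_u$ are, up to sign, the classes of $\tilde a^n,\tilde b^n\in A$. In case (b) they vanish.

For $u,v,w\in N$, the integer $\tilde u\tilde v\tilde w[E]$ equals
\[k_u\,(v\cdot w)+k_v\,(u\cdot w)+k_w\,(u\cdot v)\]
plus terms such as $\pm(\phi_u\psi_v)\cdot w$. The latter vanish under either hypothesis. So the displayed sum is an integer.

If $u$ is in the radical, choose $v\cdot w=1$ to get $k_u\in\bz$. Thus $u\mapsto k_u\bmod\bz$ is a homomorphism on the unimodular quotient $\bar N$. Let $u\in\bar N$ be primitive. The image of $u^\perp$ in $\bar N/\bz u$ has cyclic cokernel, and $\bar N/\bz u$ has rank at least two, so this image contains a primitive element. Hence there is $v\in u^\perp$ such that $u,v$ extend to a basis. By unimodularity there is $w$ with $u\cdot w=0$ and $v\cdot w=1$. Again $k_u\in\bz$.
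\end{proof}

\section{Minimal nonabelian groups and commutators}\label{minimal}

We recall the classification of Miller and Moreno~\cite{MillerMoreno}; see also \cite[Section 4]{MM}.

\begin{prop}\label{list}
Let $G$ be a finite nonabelian group whose proper subgroups are abelian. Then either $G$ is a $p$-group, or $G=P\rtimes Q$, where $P\cong(\bz_p)^k$ and $Q$ is a cyclic $q$-group for a prime $q\ne p$. In the second case $Q$ acts on $P$ nontrivially and irreducibly, through its quotient of order $q$.
\end{prop}

In the second case $P$ is the commutator subgroup. We will show in every case that an action forces $b_2(M)\le2$, and that an action with a fixed point forces $b_2(M)\le1$. The next lemma is the main step.

\begin{lem}\label{key}
Let $G$ act on $M$, and let $C=\lan z\ran$ be a subgroup of prime order contained in $[G,G]$.
\begin{enumerate}
\item The restriction $H^2_C(M)\to H^2(M)$ is onto.
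\item If $\eta\in H^4_G(M)$ and $\int\eta=0$, then the image of $\eta$ in $\cE$ lies in $U^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z$ as a product of $g$ commutators. Form a space $B$ by attaching a once-punctured oriented surface of genus $g$ to $BC$, along a loop representing $z$. The map $BC\to BG$ extends over $B$.

We have $H_1(B)=\bz^{2g}$, so $H^2(B)$ is torsion-free. Since $B$ is obtained from $BC$ by attaching cells of dimension at most two, $H^2(B)\to H^2(C)$ is onto and $H^3(B)=0$.

Consider the spectral sequence of $M_B\to B$. The differential
\[d_2\colon H^2(M)\to H^2(B;H^1(M))\]
factors through the finite group $H^2(G;H^1(M))$. Its target is torsion-free, so it vanishes. The next differential lands in a quotient of $H^3(B)=0$. Hence $H^2(M_B)\to H^2(M)$ is onto, which gives (1). By \eqref{low}, the map $H^2(M_B)\to H^2_C(M)$ is onto as well.

Let $u\in H^2_C(M)$, and extend it to $\tilde u\in H^2(M_B)$. The class $\eta$ has finite order, hence so does $\int\eta\tilde u\in H^2(B)$. Therefore $\int\eta\tilde u=0$. Restricting to $BC$ gives $\lan\eta,u\ran=0$.
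\end{proof}

\begin{prop}\label{pgroups}
If a nonabelian $p$-group $G$ acts on $M$, then $b_2(M)\le2$. If it has a fixed point, then $b_2(M)\le1$.
\end{prop}

\begin{proof}
Choose a central subgroup $C\subset[G,G]$ of order $p$. Put $\epsilon=1$ if $G$ has a fixed point, and $\epsilon=0$ otherwise. By Lemmas~\ref{dual}(2) and~\ref{key}(1), it suffices to prove
\begin{equation}\label{half}
\dim U^\perp\ge\tfrac12(\dim\cE+\epsilon)-1.
\end{equation}
By \eqref{low}, $(g-1)u$ is a multiple of $1$ for all $g\in G$ and $u\in U$.

Suppose first that $(g-1)u\ne0$ for some $g$ and $u$. Then $\mu_F(gu)\ne\mu_F(u)$ for every component $F$ of $\fix(C)$, so $g$ preserves no component. Hence $\epsilon=0$ and $\dim(g-1)\cE\ge\frac12\dim\cE$. If $y\in\cE$ is orthogonal to $1$, then for every $v\in U$,
\[\lan(g-1)y,v\ran=\lan y,(g^{-1}-1)v\ran=0.\]
So $U^\perp$ contains a subspace of codimension at most one in $(g-1)\cE$, and \eqref{half} follows.

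Suppose instead that $G$ acts trivially on $U$. Then $(g-1)\cE\subset U^\perp$ for all $g$. Write $\cE=\cE_0\oplus\cE_1$, where $\cE_0$ is the sum of the $\cE_F$ over the $G$-invariant components and $\cE_1$ is the sum of the others. Each orbit of components contributing to $\cE_1$ has at least two members. So the coinvariants of $\cE_1$ have at most half its dimension, and
\[\dim(U^\perp\cap\cE_1)\ge\tfrac12\dim\cE_1.\]

Let $R\subset\cE$ be the image of $H^4_G(M)$. By Lemma~\ref{thom}, $R\cap\cE_F\ne0$ for each invariant component $F$. If $F$ contains a fixed point $x$ of $G$, then $\cE_F\subset R$. This is clear if $F=\{x\}$. If $F$ is a surface, then $[x]$ spans $\cN_F$, while $\eta_F\notin\cN_F$. Therefore
\[\dim(R\cap\cE_0)\ge\tfrac12(\dim\cE_0+\epsilon).\]
By Lemma~\ref{key}(2), $R\cap U^\perp$ has codimension at most one in $R$. Adding the contributions of $\cE_0$ and $\cE_1$ gives \eqref{half}.
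\end{proof}

\section{Semidirect products of rank one}\label{rankone}

\begin{prop}\label{metacyclic}
Let $G=P\rtimes Q$ be as in Proposition~\ref{list}, with $k=1$. If $G$ acts on $M$, then $b_2(M)\le2$. If it has a fixed point, then $b_2(M)\le1$.
\end{prop}

\begin{proof}
Take $C=P$. The group $Q$ acts on $t$ by a character $\lambda\colon Q\to\bz_p^*$ of order $q$, and $\cE$ is a semisimple $Q$-module. We compare the multiplicities $m_0$ and $m_1$ of the characters $1$ and $\lambda^{-1}$ in $\cE$.

By Lemmas~\ref{dual} and~\ref{key}, $U/U^\perp$ has dimension $b_2(M)$ and is a quotient of $H^2(M)\,t^{-1}$. So $b_2(M)\le m_1$.

In the localized spectral sequence, $\cE$ is filtered by subquotients of the groups $\hat H^{-j}(C;H^j(M))$. For $j=0$ this group is one-dimensional with trivial character, and for $j=1$ it is zero. For $j=2$ and $j=3$, $Q$ acts on it by $\lambda^{-1}$. For $j=4$ it is one-dimensional with character $\lambda^{-2}$. Hence $m_0\le2$.

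Let $O$ be a $Q$-orbit of components of $\fix(C)$, and let $Q_F$ be the stabilizer of one of them. The corresponding summand of $\cE$ is the sum of two modules. The first is the permutation module on $Q/Q_F$. The second, $\cN_O$, is zero or is induced from a character of $Q_F$. By Frobenius reciprocity, each contains any given character of $Q$ at most once, and the first does contain the trivial character. So $O$ contributes at least $1$ to $m_0$ and at most $2$ to $m_1$. In particular there are at most two orbits, and $m_1\le2$ if there is at most one.

If there are two orbits, then neither $\cN_O$ contains the trivial character. Suppose the permutation module of $O$ contains $\lambda^{-1}$. Then $\lambda$ is trivial on $Q_F$, so $\cN_O\otimes\lambda\cong\cN_O$, and $\cN_O$ does not contain $\lambda^{-1}$. Thus each orbit contributes at most $1$ to $m_1$, and again $m_1\le2$.

Finally, let $x\in F$ be fixed by $G$. Then $F$ is an orbit by itself, and $\cN_F$ is zero or is spanned by $[x]t^{-2}$, on which $Q$ acts by $\lambda^{-2}\ne\lambda^{-1}$. So $F$ contributes nothing to $m_1$, and $m_1\le1$.
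\end{proof}

\section{Semidirect products of rank two and higher}\label{ranktwo}

Let $P\cong\bz_p\times\bz_p$ act on $M$. For $u\in H^2_P(M)$ and $x\in\fix(P)$, write $u(x)\in H^2(P)\cong\Hom(P,\bz_p)$ for the restriction of $u$ to $x$.

\begin{lem}\label{vanish}
If $u(x)=0$ for all $x\in\fix(P)$, then $u\cdot v\equiv0\pmod p$ for all $v\in H^2_P(M)$.
\end{lem}

\begin{proof}
The set $\fix(P)$ consists of points and circles, and $H^2(S^1\times BP)=H^2(P)$. So $u$ vanishes on $\fix(P)$. By localization, $u$ is annihilated by a product of nonzero elements of $H^2(P)$. Such a product has order $p$, and it annihilates $\int uv=u\cdot v$.
\end{proof}

\begin{prop}\label{higher}
Let $G=P\rtimes Q$ be as in Proposition~\ref{list}, with $k\ge2$. If $G$ acts on $M$, then $b_2(M)\le2$. If it has a fixed point, then $b_2(M)\le1$.
\end{prop}

\begin{proof}
Assume that $b_2(M)\ge3$, or that $b_2(M)=2$ and $G$ has a fixed point. We derive the contradiction $b_2(M)\le1$. Note that $q$ is odd, since the action on $P$ is irreducible and $k\ge2$. Let $\gamma$ generate $Q$.

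\smallskip\noindent\emph{Lifting.}
Since $P=[G,G]$, it acts without translations. Let $u\in H^2(M)$. Sending $a\in P$ to the homotopy class of $\tilde a^p\in A$ defines a homomorphism $P\to H^1(M)/pH^1(M)$. It is independent of all choices, and hence invariant under conjugation by $Q$. So it is trivial. We may therefore choose $\tilde a$ with $\tilde a^p$ null-homotopic. After dividing by an invariant $p$th root, we have $\tilde a^p=1$.

Now $\kappa_u=1$, by Lemma~\ref{cubic}(b) or because there is a fixed point. So $k=2$, by Corollary~\ref{exponent}. The chosen lifts of a basis of $P$ define an action of $P$ on $\cL$, so $u$ extends to $H^2_P(M)$. By transfer, $|Q|u$ extends to $H^2_G(M)$. Consequently the intersection form mod $p$ has rank $b_2(M)$ on $H^2_G(M)$. By Lemma~\ref{vanish}, $\fix(P)\ne\emptyset$. For $u\in H^2_G(M)$, $x\in\fix(P)$ and $a\in P$ we have
\begin{equation}\label{equivariance}
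u(\gamma x)(\gamma a\gamma^{-1})=u(x)(a).
\end{equation}

\smallskip\noindent\emph{The case of odd $p$.}
By Corollary~\ref{local}, some $C\subset P$ of order $p$ fixes a surface $F_0$ through a point $x_0\in\fix(P)$. This surface is $P$-invariant, and $P$ preserves an orientation of it. For $j=0,1,2$ put $F_j=\gamma^jF_0$ and $C_j=\gamma^jC\gamma^{-j}$. The three subgroups $C_j$ are distinct, so no point of $\fix(P)$ lies on all three surfaces. Lemma~\ref{thom} gives classes $[F_j]=\gamma^j[F_0]\in H^2_P(M)$. For $x\in\fix(P)$ we have $[F_j](x)\ne0$ exactly when $x\in F_j$.

By homological triviality and \eqref{low}, $[F_1]-[F_0]$ is a class $\xi\in H^2(P)$. It is nonzero, since otherwise the three classes would coincide and $x_0$ would lie on all three surfaces. The other two differences are $\gamma\xi$ and $\xi+\gamma\xi$. These are nonzero too, because $\gamma$ has odd order. It follows that every $x\in\fix(P)$ lies on two of the three surfaces.

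Suppose that $u\in H^2_G(M)$ and $\mu_{F_0}(u)=0$. By $G$-equivariance, $u(x)$ is trivial on $C_j$ whenever $x\in F_j\cap\fix(P)$. So each $u(x)$ is trivial on two distinct subgroups of order $p$, and is zero. By Lemma~\ref{vanish}, the intersection form mod $p$ has rank at most one on $H^2_G(M)$. Hence $b_2(M)\le1$.

\smallskip\noindent\emph{The case $p=2$.}
Here $q=3$, and $\gamma$ permutes the three involutions of $P$ cyclically. Let $C=\lan z\ran\subset P$. The space $U$ is spanned by $1$ and the image of $H^2_G(M)$. Write an element of $U$ as $y=u+c$, with $u\in H^2_G(M)$ and $c\in\bz_2$. For $x\in\fix(C)$, let $y_x$ be the value of $\mu_F(y)$ on the component $F$ containing $x$. If $x\in\fix(P)$, then $y_x=u(x)(z)+c$. The product of the three involutions is trivial, so \eqref{equivariance} gives
\begin{equation}\label{three}
y_x+y_{\gamma x}+y_{\gamma^2x}=c\qquad(x\in\fix(P)).
\end{equation}

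Let $\cN=\bigoplus\cN_F$. If $y\in U\cap\cN$, then every $y_x$ is zero, so $c=0$ by \eqref{three}. Then $u(x)=0$ for all $x\in\fix(P)$, by \eqref{equivariance}, and $y\in U^\perp$ by Lemma~\ref{vanish}. Thus $U\cap\cN\subset U^\perp\cap\cN$. Taking orthogonal complements gives $U\subset U^\perp+\cN^\perp$. Since $U^\perp\subset U$, we have $U=U^\perp+U'$, where $U'=U\cap\cN^\perp$. So the form on $U'$ has rank $b_2(M)$.

An element of $\cN^\perp$ has $\mu_F=0$ on every surface $F$. Hence, for $y,y'\in U'$,
\[\lan y,y'\ran=\sum_xy_xy'_x,\]
the sum being over the isolated points of $\fix(C)$. The elements of $U$ are $P$-invariant, so points not fixed by $P$ cancel in pairs. Let $x$ be one of the remaining points. By Corollary~\ref{local}, each of the other two involutions fixes a surface through $x$. So $\gamma x$ and $\gamma^2x$ lie on surface components of $\fix(C)$, and \eqref{three} reduces to $y_x=c$. Thus $y_x$ is the same for all the remaining points, and the form on $U'$ has rank at most one.
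\end{proof}

\section{Elementary abelian groups}\label{elementary}

\begin{prop}\label{rankfour}
If $b_2(M)\ge1$ and $K=(\bz_p)^r$ acts on $M$, then $r\le4$.
\end{prop}

\begin{proof}
Let $\bar H$ be the ring $H^*(M)$ modulo torsion. We first attach to each $g\in K$ a derivation $\iota_g$ of $\bar H/p\bar H$, of degree $-1$. The mapping torus of $g$ is covered $p$-fold by $M\times S^1$, so its rational cohomology ring is $H^*(M;\bq)\otimes\Lambda(x)$. By the Wang sequence, each $y\in H^*(M)$ extends to the mapping torus. Rationally the extension is $y+x\phi(y)$, where $\phi(y)$ is well defined modulo $\bar H$. Passing to the cover shows that $p\phi(y)\in\bar H$. If $y$ is torsion, then $\phi(y)$ pairs integrally with every class, so it lies in $\bar H$. Thus $\iota_gy=p\phi(y)$ is well defined on $\bar H/p\bar H$, and it is a derivation. If $\alpha\in H^1(M)$ and $\tau_\alpha(g)=e^{2\pi ik/p}$, then $\iota_g\alpha=k$, for a suitable sign of $x$.

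Let $K_0$ be the common kernel of the characters $\tau_\alpha$, and let $j$ be the rank of $K/K_0$. Then $K_0$ acts without translations. There are $\alpha_1,\dots,\alpha_j\in H^1(M)$ and $g_1,\dots,g_j\in K$ with $\iota_{g_i}\alpha_l=\delta_{il}$. Applying these derivations shows that $\alpha_1\cdots\alpha_j\ne0$ in $\bar H/p\bar H$. So $j\le4$.

If $j=0$, apply Corollary~\ref{exponent}. If $j\ge3$, duality gives $\alpha\in H^1(M)$ with $\alpha_1\alpha_2\alpha_3\alpha$ prime to $p$. This product descends to $M/K_0$, so $K_0=1$ by Lemma~\ref{descent}, and $r=j$.

If $j=1$ or $2$, choose $u\cdot v=1$ and write $\iota=\iota_{g_1}$. Then
\[0=\iota(\alpha_1uv)=uv-\alpha_1(\iota u)v-\alpha_1u(\iota v).\]
So some product $\alpha_1\alpha w$, with $\alpha\in H^1(M)$ and $w\in H^2(M)$, is prime to $p$. By Lemma~\ref{descent}, $|K_0|$ divides $p$ if $p$ is odd, and divides $4$ if $p=2$. Hence $r\le j+2\le4$.
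\end{proof}

\begin{thm}\label{oddrank}
Suppose $\chi(M)\ne0$ and $p$ is odd. If $(\bz_p)^r$ acts on $M$, then $r\le2$.
\end{thm}

\begin{proof}
There are no translations, so Corollary~\ref{exponent} settles the case $b_2(M)\ge1$. Suppose that $b_2(M)=0$ and that $K=(\bz_p)^3$ acts. Let $C\subset K$ have order $p$, and put $\Phi=\fix(C)$. Then $\chi(\Phi)=\chi(M)=2-2b_1(M)$. If this equals $2$, then the $p$-group $K/C$ fixes a point of $\Phi$, contrary to Corollary~\ref{local}. So $\chi(\Phi)<0$, and $\Phi$ has a component $F$ of genus at least two.

Each $g\in K$ is trivial on the image of $H^1(M;\bz_p)$ in $H^1(\Phi;\bz_p)$. By Lemma~\ref{dual}(3), $g-1$ maps $H^1(\Phi;\bz_p)$ into that image. Hence $(g-1)^2=0$. Since $p\ge3$, it follows that
\begin{equation}\label{norm}
1+g+\dots+g^{p-1}=(g-1)^{p-1}=0\quad\text{on }H^1(\Phi;\bz_p).
\end{equation}
In particular $gF=F$. By Corollary~\ref{local}, $K/C$ acts effectively on $F$. Since $K/C$ is abelian and not cyclic, some $g\notin C$ fixes a nonzero vector in $H^1(F;\bq)$. So $F/\lan g\ran$ has genus $h\ge1$.

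On $H^1(F;\bz_p)$, the operator in \eqref{norm} is the transfer to $H^1(F/\lan g\ran;\bz_p)$ followed by pullback. If the covering is branched, the transfer is onto and the pullback is injective, so the operator has rank $2h$. If it is unbranched, then $h\ge2$, and the cokernel of the transfer and the kernel of the pullback are one-dimensional. The rank is then at least $2h-2$. In both cases \eqref{norm} is contradicted.
\end{proof}

At the prime two, a condition on $b_2$ is necessary: $(\bz_2)^4$ acts on $S^4$ and on $S^2\times S^2$.

\begin{prop}\label{evenrank}
If $\chi(M)\ne0$ and $b_2(M)\ge3$, then $K=(\bz_2)^3$ does not act on $M$.
\end{prop}

\begin{proof}
Suppose it does. There are no translations, so $u\mapsto\kappa_u$ is a homomorphism
\[\kappa\colon H^2(M)\to\Hom(\Lambda^2K,\pm1)\cong(\bz_2)^3.\]
Let $k$ be the rank of its image. If $u,v\in\ker\kappa$, then $2u$ and $2v$ descend, so $8$ divides $4\,u\cdot v$. Thus $\ker\kappa$ gives a totally isotropic subspace of codimension at most $k$ for the intersection form mod $2$. Hence $b_2(M)\le2k$, and so
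\begin{equation}\label{bounds}
k\ge2\quad\text{and}\quad b_2(M)\le6.
\end{equation}

If a subgroup of order four has a fixed point, then every $\kappa_u$ is trivial on it. Two such subgroups would force $k\le1$. So we can choose $C\subset K$ of order two which lies in no such subgroup. A complement $W$ to $C$ then acts freely on $\Phi=\fix(C)$, which is nonempty.

The obstruction to extending a class of $H^1(M;\bz_2)$ to $M_W$ lies in $H^2(W;\bz_2)$. This group is detected on subgroups of order two, and each of those has a fixed point. So the obstruction vanishes, and the image of $H^1(M;\bz_2)$ in $H^1(\Phi;\bz_2)$ is contained in that of $H^1(\Phi/W;\bz_2)$. By Lemma~\ref{dual}(3), the latter image has at least half the dimension of $H^1(\Phi;\bz_2)$.

Let $S$ be a surface component of $\Phi/W$, and put $d=\dim H^1(S;\bz_2)$. Let $2^j$ be the order of the monodromy group of its preimage $\tilde S\subset\Phi$, so that $j\le\min(2,d)$. The image of $H^1(S;\bz_2)$ in $H^1(\tilde S;\bz_2)$ has dimension $d-j$. Since $\tilde S$ has $2^{2-j}$ components and Euler characteristic $4(2-d)$,
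\[\tfrac12\dim H^1(\tilde S;\bz_2)-(d-j)=d+j+2^{2-j}-4.\]
The right side is $d$ for $j=0$, and $d-1$ for $j=1,2$. It is never negative, so by the previous paragraph it vanishes for every $S$. Hence $d\le1$, and each component of $\Phi/W$ has positive Euler characteristic. Therefore $\chi(M)=4\chi(\Phi/W)\ge4$, that is, $b_2(M)\ge2+2b_1(M)$.

By \eqref{bounds}, either $b_1(M)\le1$, or $b_1(M)=2$ and $b_2(M)=6$. In the first case, Lemma~\ref{cubic}(a) with $N=H^2(M)$ gives $k=0$. In the second, let $\alpha_1,\alpha_2$ be a basis of $H^1(M)$, and let $N$ be the orthogonal complement of $\alpha_1\alpha_2$. This class has square zero. So $N$ modulo its radical is unimodular of rank at least four, and $H^2(M)/N$ is cyclic. Lemma~\ref{cubic}(a) now gives $k\le1$. Both cases contradict \eqref{bounds}.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

The passage to compact Lie groups uses the following lemma, as in~\cite{MM}.

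\begin{lem}\label{lie}
If all finite subgroups of a compact Lie group $G$ are abelian, then $G$ is abelian.
\end{lem}

\begin{proof}
The identity component contains no copy of $SU(2)$ or $SO(3)$, so it is a torus $T$. By \cite[Theorem 6.10]{HM}, $G=TE$ for a finite subgroup $E$. Let $T_n$ be the $n!$-torsion of $T$. The groups $T_nE$ are finite, hence abelian, and their increasing union is dense.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed, connected, orientable topological four-manifold. Let $G$ be a compact Lie group, possibly finite, which acts on $M$ continuously, effectively, and trivially on $H_*(M;\bz)$.
\begin{enumerate}
\item If $b_2(M)\ge 3$, then $G$ embeds in $(S^1)^4$.
\item If $b_2(M)\ge3$ and $\chi(M)\ne0$, or if $b_2(M)\ge2$ and $\fix(G)\ne\emptyset$, then $G$ embeds in $S^1\times S^1$.
\item If $b_2(M)\ge3$ and $H_1(M;\bz)$ is finite of odd order, then $\fix(G)\ne\emptyset$.
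\end{enumerate}
\end{thm}

\begin{proof}
In each case, Propositions~\ref{pgroups}, \ref{metacyclic} and~\ref{higher} show that $G$ has no minimal nonabelian finite subgroup. So $G$ is abelian, by Lemma~\ref{lie}. A compact abelian Lie group embeds in $(S^1)^r$ exactly when it contains no $(\bz_p)^{r+1}$. Part (1) therefore follows from Proposition~\ref{rankfour}. The first case of (2) follows from Theorem~\ref{oddrank} and Proposition~\ref{evenrank}. In the second case there are no translations and every $\kappa_u$ is trivial, so Corollary~\ref{exponent} applies.

For (3), we may assume that $G$ is finite, since $G$ has a dense increasing union of finite subgroups and $M$ is compact. If $G$ is cyclic, use the Lefschetz theorem. Otherwise choose $V\cong\bz_p\times\bz_p$ in $G$. Since $H^1(M)=0$, Lemma~\ref{cubic}(a) shows that each $G_u$ is an abelian extension of $G$ by $S^1$. Such an extension splits, so $H^2_G(M)\to H^2(M)$ is onto.

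The set $\fix(V)$ is finite. For odd $p$ this is Corollary~\ref{local}. For $p=2$ we have $H_1(M;\bz_2)=0$. By the Leray--Hirsch theorem, $H^*_V(M;\bz_2)$ is then generated as an $H^*(V;\bz_2)$-algebra by integral classes of degree two. On a fixed circle these restrict into $H^2(V;\bz_2)$, so a fixed circle would contradict localization.

Write $G=G_p\times G'$, where $G_p$ is the Sylow $p$-subgroup. The group $G'$ acts unipotently on $H^*(M;\bz_p)$, by the universal coefficient theorem, and hence on $H^*_V(M;\bz_p)$. Its order is prime to $p$, so these actions are trivial. By localization, $G'$ acts trivially on $\fix(V)$.

Finally, choose $u,v\in H^2_G(M)$ with $u\cdot v=1$. The localized mod $p$ equivariant cohomology of the $V$-action has an idempotent $e_x$ for each $x\in\fix(V)$, and
\[1=\textstyle\int uv=\sum_x\int e_xuv.\]
The terms are constant along $G$-orbits, so some orbit has cardinality prime to $p$. Since $G'$ acts trivially, that orbit is a single point.
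\end{proof}

By Minkowski's theorem, the finite subgroups of the automorphism group of $H_*(M;\bz)$ have bounded order. So the theorem has a consequence for actions which are not homologically trivial. In the language of~\cite{MS}, the homeomorphism group of $M$ is Jordan whenever $b_2(M)\ge3$.

\begin{cor}
Let $M$ be a closed, connected, orientable topological four-manifold with $b_2(M)\ge3$. Every finite group of homeomorphisms of $M$ has a normal abelian subgroup, generated by four elements, whose index is bounded in terms of $H_*(M;\bz)$ alone.
\end{cor}

A complex surface of general type has finite automorphism group and positive Euler characteristic. Its cohomologically trivial automorphisms have recently been studied by algebraic methods; see~\cite{CF}. Part (2) of the theorem gives:

\begin{cor}
Let $S$ be a smooth complex projective surface of general type with $b_2(S)\ge3$. The automorphisms of $S$ which act trivially on $H^*(S;\bz)$ form an abelian group generated by two elements.
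\end{cor}

\end{document}
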